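\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tL}{\widetilde L}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tw}{\widetilde\omega}

\begin{document}

\begin{abstract}
Let $L$ be a closed relatively-spin Lagrangian in a closed symplectic $2n$-manifold $X$, and suppose that $H_*(L;\Z)\to H_*(X;\Z)$ is split-injective. Rabah bounded the number of intersection points of $L$ with a transverse Hamiltonian image by the Betti numbers and the torsion of $L$, provided that $L$ is unobstructed over the integral Novikov ring. We remove the unobstructedness hypothesis when the minimal Maslov number is at least $n-1$. This covers all graded Lagrangians and all $X$ of dimension at most six. For arbitrary $L$ we remove it for the torsion at all primes $p\geq n$. We also sharpen the corresponding bound over finite fields. The proof multiplies $L$ by a sphere of large dimension and cancels the obstruction classes against disks created by blowing up symplectic submanifolds.
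\end{abstract}

\title{Integral Lagrangian Intersection Bounds without Unobstructedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$ and let $\iota:L\hookrightarrow X$ be a closed, connected, relatively-spin Lagrangian. Throughout, $\phi$ is a Hamiltonian diffeomorphism such that $\phi(L)$ is transverse to $L$. We ask when $\#(L\cap\phi(L))$ obeys the Morse inequalities of $L$ with integer coefficients.

Over $\Q$, Fukaya--Oh--Ohta--Ono \cite[Theorem H]{FOOO} showed that injectivity of $\iota_*$ on homology is enough. They need no assumption on holomorphic disks, because they cancel the obstruction classes by a bulk deformation. Bulk deformations, as usually defined, involve division by factorials (see \cite{Sh}), so this argument says nothing about torsion. A Floer theory over $\Z$ was built in \cite{FOOOZ} for spherically positive $X$, and by Rabah \cite{Ra1,Ra2} for all $X$. Write $t(G)$ for the least number of generators of the torsion part of a module $G$. For split-injective $\iota_*$, Rabah proves \cite[Theorems 6.1 and 6.2]{Ra2}
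\begin{equation}\label{eq:Ra}
\#(L\cap\phi(L))\geq\rk H_*(L;\Z)+2\,t(H_*(L;\Z)),
\end{equation}
and, if $L$ is graded,
\begin{equation}\label{eq:RaGraded}
\#(L\cap\phi(L))\geq\sum_j\big(\rk H_j(L;\Z)+2\,t(H_j(L;\Z))\big).
\end{equation}
Both theorems assume that $L$ is \emph{unobstructed}, meaning that the Maurer--Cartan equation of its integral Fukaya algebra has a solution. This is a condition on infinitely many disk counts, and it does not follow from the hypothesis on $\iota_*$ (see Section \ref{sec:example}). The purpose of this paper is to do without it.

Let $N_L$ be the minimal Maslov number, with $N_L=\infty$ if the Maslov index vanishes on $\pi_2(X,L)$. Let $N\geq2$ be any even integer dividing all Maslov indices. For a subring $R\subseteq\Q$ put
\[
M_N(L;R):=\rk H_*(L;R)+2\sum_{i\in\Z/N}t\Big(\bigoplus_{j\equiv i}H_j(L;R)\Big).
\]
This is the cyclically graded count used by Bai--Xu \cite{BX} for Hamiltonian fixed points. The number $M_N(L;\Z)$ is at least the right side of \eqref{eq:Ra}, and it equals the right side of \eqref{eq:RaGraded} when $N>n$.

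\begin{theorem}[Integral Bound]\label{thm:main}
Suppose that $\iota_*:H_*(L;\Z)\to H_*(X;\Z)$ is split-injective. The Lagrangian $L$ may be obstructed.
\begin{enumerate}
\item If $N_L\geq n-1$, then $\#(L\cap\phi(L))\geq M_N(L;\Z)$. In particular, \eqref{eq:RaGraded} holds for every graded $L$, and \eqref{eq:Ra} holds whenever $\dim X\leq6$.
\item In all cases, $\#(L\cap\phi(L))\geq M_N(L;R)$, where $R$ is obtained from $\Z$ by inverting the primes $p<n$. In particular, $\#(L\cap\phi(L))\geq\dim H_*(L;\F_p)$ for every prime $p\geq n$.
\item If $L$ is a retract of $X$, then in (2) it suffices to invert the primes $p<(n-1)/2$.
\end{enumerate}
\end{theorem}

Over $\F_p$, put $A_p:=\dim H_*(L;\F_p)$ and let $B_p$ be the dimension of the kernel of $\iota_*$ on $H_*(L;\F_p)$. For $L$ unobstructed over $\F_p$, \cite[Theorem 6.9]{Ra2} gives the lower bound $A_p-2B_p$. Let $r_p(L)$ be the rank of cup product with $\PD[L]$ on $H^*(X;\F_p)$. Up to sign, this map is the restriction $\iota^*$ followed by the Gysin map $\iota_!$. The first has rank $A_p-B_p$ and the second has a kernel of dimension $B_p$, so $r_p(L)\geq A_p-2B_p$.

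\begin{theorem}[Bound over Finite Fields]\label{thm:field}
We have $\#(L\cap\phi(L))\geq r_p(L)$ under either of the following assumptions.
\begin{enumerate}
\item $L$ is unobstructed over $\F_p$.
\item The map $H^{2k}(X;\Z)\to H^{2k}(L;\Z)\otimes\F_p$ is onto whenever $2k\equiv2\pmod N$, and either $N\geq n-1$ or $p\geq n$.
\end{enumerate}
\end{theorem}

For a graded $L$ we may take $N$ large, and then (2) concerns $H^2$ only.

The method is to replace bulk deformations by a change of the ambient manifold. We multiply $L$ by the real sphere in a quadric $Q$ of small area. Then we blow up $X\times Q$ along submanifolds $Z\times\{q\}$, where $Z\subset X$ is symplectic. The centers avoid the Lagrangian and its isotopy, so the intersection problem is merely doubled. Each blow-up adds the class $\PD[Z]|_L$ to the curvature, with a coefficient that we are free to choose, and we use these coefficients to cancel the obstruction. If the sphere has large enough dimension, its top class cannot enter the curvature below a given energy.

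That a blow-up acts on Lagrangians away from its center like a bulk deformation was shown, for the blow-up of a point, by Venugopalan--Woodward--Xu \cite{VWX}. Disks of Maslov index zero created by blowing up a hypersurface times a point appear in Abouzaid--Auroux--Katzarkov \cite{AAK}. The bound $r_p(L)$ rests on the known duality between open-closed and closed-open maps (compare \cite{BC,AFOOO}). For the fixed sets of anti-symplectic involutions, a bound over $\F_2$ that needs no unobstructedness was proved by other means in \cite{BSWX}.

\begin{remark}
One would like the conclusion of Theorem \ref{thm:main}(1) for every split-injective $L$. We neither prove nor disprove this: torsion at primes $p<n$ remains open when $N_L<n-1$. The restriction enters only through the supply of symplectic submanifolds, and Theorem \ref{thm:general} treats any prime for which there are enough of them. Our proofs take the construction of \cite{Ra1,Ra2} as given, in the chain-level form stated in Theorem \ref{thm:package}.
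\end{remark}

\subsection{Organization}
\textbf{Section 2} states the Floer theory that we use and produces symplectic submanifolds. \textbf{Section 3} constructs the blow-up and counts its disks of least area. \textbf{Section 4} solves the Maurer--Cartan equation there up to any given energy. \textbf{Section 5} proves the intersection bounds and gives examples.

\section{Preliminary Constructions}

\subsection{Floer Theory over the Integers}
In this subsection the pair $(X,L)$ is arbitrary. Fix an $\omega$-tame almost complex structure $J$. Call $\beta\in H_2(X,L;\Z)$ \emph{effective} if it is a sum of classes of stable $J$-disks; the zero class is allowed. Let $\bar C$ and $\bar C_X$ be integral Morse cochain complexes of $L$ and $X$. For a ring $R$, let $\Lambda_0^R$ be the ring of series $\sum a_iT^{\lambda_i}$ with $a_i\in R$ and $0\leq\lambda_i\to\infty$. We set the degree-two variable of \cite{Ra2} equal to $1$, so that complexes over $\Lambda_0^R$ are $\Z/N$-graded.

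\begin{theorem}[Rabah]\label{thm:package}
\leavevmode
\begin{enumerate}
\item There are operations $\m_{k,\beta}:\bar C^{\otimes k}\to\bar C$ of degree $2-k-\mu(\beta)$, for $k\geq0$ and $\beta$ effective, such that the sums $\sum_\beta T^{\omega(\beta)}\m_{k,\beta}$ form a curved $A_\infty$-algebra. We have $\m_{0,0}=0$, the map $\m_{1,0}$ is the Morse differential, and $\m_{2,0}$ induces the cup product up to sign.
\item There are operations $\p_{k,\beta}:\bar C^{\otimes k}\to\bar C_X$, for $k\geq1$, which form a chain map on the Hochschild complex of this algebra. The map $\p_{1,0}$ induces $\iota_!$.
\item Let $H$ generate $\phi$ and put $c:=2\max|H|$. The free $\Lambda_0^\Z$-module on $L\cap\phi(L)$ is a filtered $A_\infty$-bimodule over this algebra. There are filtered bimodule maps $\mathfrak g$ from the diagonal bimodule to it and $\mathfrak h$ in the other direction, and a filtered homotopy from $\mathfrak h\circ\mathfrak g$ to $T^c$ times the identity.
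\end{enumerate}
\end{theorem}

Item (1) is the main theorem of \cite{Ra1}, and item (2) is \cite[Theorems 3.1 and 3.3, Lemmas 5.16 and 5.17]{Ra2}. The bimodule in (3) is \cite[Theorem 4.14]{Ra2}, with the algebras of $L$ and $\phi(L)$ identified by \cite[Proposition 5.21]{Ra2}. Hamiltonian invariance is stated on homology in \cite[Theorem 5.25]{Ra2}. Item (3) is the chain-level form in which it is proved there, by counting strips with moving boundary as in \cite[Section 5.3 and Theorem 6.1.25]{FOOO}. The value of $c$ comes from the usual estimate. The exponent of $T$ attached to such a strip is its area, which is nonnegative, plus a boundary integral of $H$. Each passage between $L$ and $\phi(L)$ contributes at most $\max|H|$ to this integral in absolute value. So both maps become filtered after multiplication by $T^{c/2}$, and the homotopy after multiplication by $T^c$.

We use two features of the definition of these operations. First, each coefficient is the signed number of zeros, at points of trivial isotropy, of a small perturbation on a moduli space of curves joined by gradient lines. If that moduli space consists of finitely many regular curves without automorphisms, the coefficient is their signed number, with the orientations of \cite[Chapter 8]{FOOO}.

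Second, the counts can be weighted. Let $D_1,\dots,D_s\subset X$ be closed co-oriented submanifolds of codimension two, disjoint from $L$ and from the support of $H$. Let $\rho=(\rho_1,\dots,\rho_s)$ be units of $\Lambda_0^R$. Give each curve $\beta$ the extra weight $\rho^\beta:=\prod_i\rho_i^{\beta\cdot D_i}$. Intersection numbers are constant in families and additive under gluing, so Theorem \ref{thm:package} holds for the weighted operations.

\begin{defn}[Bounding Pair]
A \emph{bounding pair of order $E$} over $R$ consists of weights $\rho$ and a cochain $b\in\bar C\otimes\Lambda_0^R$, of positive valuation and of degree $1$ modulo $N$, such that
\[
\kappa(\rho,b):=\sum_{k,\beta}T^{\omega(\beta)}\rho^\beta\,\m_{k,\beta}(b,\dots,b)\equiv0\pmod{T^E}.
\]
\end{defn}

A bounding cochain in the sense of \cite{Ra2} gives a bounding pair of every order, with $s=0$ and $N=2$. Put $\Lambda_E:=\Lambda_0^R/T^E$. By the \emph{reduction} of a $\Lambda_E$-linear map we mean the map over $R$ obtained by discarding positive powers of $T$.

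\begin{lemma}\label{lem:deformed}
A bounding pair of order $E$ determines the following data on $C:=\bar C\otimes\Lambda_E$.
\begin{enumerate}
\item A differential $\delta$, a product $\m_2^b$ obeying the Leibniz rule, and a chain map $P:C\to\bar C_X\otimes\Lambda_E$. Their reductions are $\m_{1,0}$, $\m_{2,0}$ and $\p_{1,0}$.
\item Linear maps $g:C\to\Lambda_E^{\#(L\cap\phi(L))}$ and $h:\Lambda_E^{\#(L\cap\phi(L))}\to C$, and a map $\zeta:C\to C$ of degree $-1$ modulo $N$, such that
\begin{equation}\label{eq:factor}
hg=T^c+\delta\zeta+\zeta\delta.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Insert $b$ in all possible ways into the weighted operations of Theorem \ref{thm:package}. For instance, $P(x)=\sum_j\p_{j+1}(x,b,\dots,b)$. Each of the claimed identities then holds up to terms having $\kappa(\rho,b)$ as an input, and these vanish modulo $T^E$. The curves counted by $\zeta$ define classes in $\pi_2(X,L)$, whose Maslov indices are divisible by $N$. This gives the degree of $\zeta$.
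\end{proof}

\subsection{Symplectic Cycles}
Let $\mathcal Z^{2k}\subseteq H^{2k}(X;\Z)$ be the subgroup generated by the Poincar\'e duals of closed connected symplectic submanifolds of codimension $2k$. For $k=0$ we count $X$ itself.

\begin{defn}[Enough Symplectic Cycles]\label{def:enough}
Let $R\subseteq\Q$ be a subring. We say that $L$ has \emph{enough symplectic cycles} over $R$ if $\iota^*\mathcal Z^{2k}$ spans $H^{2k}(L;R)$ for every $k\geq0$ with $2k\equiv2\pmod N$.
\end{defn}

\begin{prop}\label{prop:enough}
Suppose that $H^{2k}(X;R)\to H^{2k}(L;R)$ is onto whenever $2k\equiv2\pmod N$. Then $L$ has enough symplectic cycles over $R$ in each of the following cases:
\begin{enumerate}
\item $N\geq n-1$;
\item all primes $p<n$ are invertible in $R$;
\item $L$ is a retract of $X$ and all primes $p<(n-1)/2$ are invertible in $R$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:euler}
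If $V\to X$ is a complex vector bundle of rank $k$, then $c_k(V)\in\mathcal Z^{2k}$.
\end{lemma}

\begin{proof}
Choose a symplectic form $\omega'$ with rational class close to $\omega$, and an $\omega'$-compatible $J'$ tamed by $\omega$. Let $\mathcal L$ be a Hermitian line bundle with curvature a positive multiple of $-\sqrt{-1}\,\omega'$. We use the theorem of Auroux \cite{Au}, which extends that of Donaldson \cite{Do}. For all $m\geq m_0$, the bundle $V\otimes\mathcal L^m$ has an asymptotically holomorphic section that is uniformly transverse to zero. As $m$ grows, the tangent spaces of its zero set approach $J'$-complex subspaces. So, after increasing $m_0$, the zero set is $\omega$-symplectic and $c_k(V\otimes\mathcal L^m)\in\mathcal Z^{2k}$. This class is a polynomial in $m$ of degree at most $k$, so its $(k+1)$-st finite difference vanishes. Descending from $m_0$, we find that it lies in $\mathcal Z^{2k}$ for $m=0$ as well.
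\end{proof}

\begin{lemma}\label{lem:bundles}
Let $p$ be a prime, $W$ a finite complex of dimension at most $2p+1$, and $x\in H^{2k}(W;\Z)$ with $k\geq1$. Then $mx=c_k(V)$ for some complex bundle $V$ of rank $k$ and some integer $m$ prime to $p$.
\end{lemma}

\begin{proof}
Regard the Chern classes as an inclusion $BU(k)\to\mathcal P:=\prod_{j\leq k}K(\Z,2j)$. In degrees at most $2p+1$, the ring $H^*(\mathcal P;\F_p)$ is polynomial on the fundamental classes. So the inclusion is an isomorphism on mod $p$ cohomology in these degrees. By the Hurewicz theorem modulo a Serre class, the groups $\pi_j:=\pi_j(\mathcal P,BU(k))$ are finite of order prime to $p$ for $j\leq2p+1$.

Let $[m]$ denote multiplication by $m$ on the factor $\mathcal K:=K(\Z,2k)$ of $\mathcal P$. Suppose that $[m]$ can be deformed into $BU(k)$ on the $(j-1)$-skeleton of $\mathcal K$. The obstruction to doing so on the $j$-skeleton lies in $H^j(\mathcal K;\pi_j)$. Put $q=|\pi_j|$. The telescope of $[q]$ is $K(\Z[1/q],2k)$, whose reduced homology with $\Z/q$ coefficients is zero. Since $\mathcal K$ has finite type, some power of $[q]^*$ annihilates $H^j(\mathcal K;\pi_j)$. Multiplying $m$ by that power of $q$ removes the obstruction. By induction, some $[m]$ with $m$ prime to $p$ deforms into $BU(k)$ on the $(2p+1)$-skeleton. Compose it with a cellular map $W\to\mathcal K$ classifying $x$.
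\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:enough}]
Only degrees $2k\leq n$ matter. In case (1) these have $k\leq1$, and every class in $H^2(X;\Z)$ is a first Chern class, so Lemma \ref{lem:euler} applies. In the other two cases it suffices to prove spanning after localizing at each prime $p$ in the allowed range. For (2), apply Lemma \ref{lem:bundles} to $W=X$ and then apply Lemma \ref{lem:euler}. For (3), take $W=L$ and pull the bundle back to $X$ by the retraction.
\end{proof}

\section{Stabilization and Blow-up}

Fix closed connected symplectic submanifolds $Z_1,\dots,Z_s\subset X$ transverse to $L$, of codimensions $2k_i\leq n$. They may intersect or coincide. For an even integer $d\geq4$, let
\[
Q:=\{w_1^2+\dots+w_{d+1}^2=w_0^2\}\subset\CP^{d+1},
\]
with the Fubini--Study form $\omega_Q$ that gives lines area $1$. Its real locus $K\cong S^d$ is Lagrangian. The goal of this section is the following theorem.

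\begin{theorem}\label{thm:blowup}
There are constants $\lambda,\Gamma>0$, independent of $d$, with the following property. For every even $d>\max(n+1,2s,2)$ there are a closed symplectic manifold $(\tX,\tw)$, a tame $\tJ$, and a map $\sigma:\tX\to X\times Q$. There is a relatively-spin Lagrangian $\tL\subset\tX$, which $\sigma$ identifies with $L\times K$, and there are co-oriented submanifolds $D_1,\dots,D_s\subset\tX\setminus\tL$ of codimension two. They satisfy:
\begin{enumerate}
\item If $H$ generates $\phi$, there is a Hamiltonian $\widetilde H$ on $\tX$, supported away from the $D_i$, with $\max|\widetilde H|\leq\max|H|+1$, whose time-one image of $\tL$ meets $\tL$ transversely in $2\#(L\cap\phi(L))$ points.
\item Let $\beta$ be a disk class of $(\tX,\tL)$ and $\gamma$ its projection to $(X,L)$. Then
\[
\mu(\beta)\equiv\mu(\gamma)-2\sum_i(k_i-1)\,\beta\cdot D_i\pmod{2d}.
\]
If $\beta$ is effective, the right side has absolute value at most $\Gamma\,\tw(\beta)$.
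\item Every nonzero effective class has area at least $\lambda$. Equality can hold only for certain classes $\beta_1,\dots,\beta_s$, which have area $\lambda$ and satisfy $\beta_i\cdot D_j=\delta_{ij}$.
\item For a product Morse function on $\tL$, having two critical points on the factor $K$, the cochain $\m_{0,\beta_i}(1)$ is a cocycle representing $\pm\,\iota^*\PD[Z_i]\times1\in H^{2k_i}(L\times K;\Z)$.
\end{enumerate}
\end{theorem}

\subsection{The Quadric}
The group $\pi_2(Q,K)\cong\Z$ is generated by the class of a line, which has Maslov index $2d$. The homology of $Q$ is free. Since $[K]\cdot[K]=\pm2$, the class $[K]$ is primitive. Hence
\begin{equation}\label{eq:split}
H_*(K;\Z)\to H_*(Q;\Z)\quad\text{is split-injective.}
\end{equation}
For $i\leq s$, let $q_i\in Q$ be the point with $w_{2i-1}=1$, $w_{2i}=\sqrt{-1}$ and all other coordinates zero. Let $K^\circ\subset K$ be the connected open set on which $w_{2i-1}+\sqrt{-1}\,w_{2i}\neq0$ for all $i\leq s$. These are the points of $K$ that are orthogonal to no $q_i$ for the bilinear form defining $Q$.

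\begin{lemma}\label{lem:quadric}
\leavevmode
\begin{enumerate}
\item A stable disk of area $1$ in $(Q,K)$ has one nonconstant component. This component is embedded and contains at most one of the $q_i$.
\item For $y\in K^\circ$, exactly one stable disk of area $1$ passes through $q_i$ and has its boundary marked point at $y$. It is a smooth disk $v$, which we parametrize so that $v(0)=q_i$ and $v(1)=y$. The linearized operator $\D_v$ is onto, and evaluation at $0$ and $1$ is an isomorphism $\ker\D_v\to T_{q_i}Q\oplus T_yK$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonconstant component is either a line meeting $K$ or a disk. The line through $q_i$ and $q_j$ lies in $\{w_0=0\}$, so it misses $K$. No line of $Q$ joins $q_i$ to a point of $K^\circ$, because any two points on a line of $Q$ are orthogonal.

A disk of area $1$ doubles to a real map $\CP^1\to Q$ of degree two. As $Q$ contains no real line, this map embeds $\CP^1$ as a smooth conic $\Pi\cap Q$, where $\Pi$ is a real plane. If $\Pi$ contains $q_i$, it contains $\bar q_i$. The points $q_i,\bar q_i,q_j,\bar q_j$ are independent for $i\neq j$, which proves (1).

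In (2), the plane must be the span of $q_i$, $\bar q_i$ and $y$. The bilinear form is nondegenerate on this span, since $y\in K^\circ$. So the plane cuts out a smooth conic, and $K$ divides this conic into two disks, exactly one of which contains $q_i$. The tangent bundle of the conic is $\mathcal O(2)$. As a transverse linear section, it has normal bundle $\mathcal O(2)^{d-1}$. Thus $TQ$ restricts to $\mathcal O(2)^d$. This bundle has no first cohomology, and its sections are freely determined by their values at $0$, $\infty$ and $1$. The space $\ker\D_v$ consists of the real sections, which proves (2).
\end{proof}

\subsection{Construction of the Blow-up}
We make the choices in an order that keeps the constants independent of $d$.

\textbf{Step 1: Almost complex structures on $X$.}
Give $Z_i$ a compatible almost complex structure. Give its symplectic normal bundle $\nu_i$ a compatible Hermitian structure and a unitary connection. These data define an almost complex structure on the total space of $\nu_i$. Identify a neighborhood $U_i$ of $Z_i$ with the disk bundle of radius $r\leq1/10$. For $r$ small, the resulting structure is tame on $\overline U_i$ and extends to a tame $J_i$ on $X$. Join each $J_i$ to a fixed tame $J_0$ by a path of tame structures. Let $\mathcal J$ be the union of $\{J_0\}$ and these paths, which is a compact set.

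Let $\eta$ be a closed $2$-form on $X$ whose pullback to $L$ vanishes. By compactness, $|\eta(\xi,J\xi)|$ is at most a constant times $\omega(\xi,J\xi)$ for all $J\in\mathcal J$. Apply this to forms representing a basis of $H^2(X,L;\R)$. Let $\gamma$ be the class of a nodal disk that is holomorphic for a domain-dependent structure with values in $\mathcal J$. Then the norm of $\gamma$ in $H_2(X,L;\R)$ is at most a constant times $\omega(\gamma)$. Since $\gamma$ lies in a lattice, there are $\Gamma_0,a>0$ such that
\begin{equation}\label{eq:cone}
|\mu(\gamma)|\leq\Gamma_0\,\omega(\gamma),\qquad\text{and}\qquad\omega(\gamma)\geq2a\ \text{ unless the map is constant.}
\end{equation}
We give $X\times Q$ the form $\Omega:=\omega\oplus a\,\omega_Q$.

\textbf{Step 2: The almost complex blow-up.}
In suitable unitary coordinates $Q=\{2xx'=z\cdot z\}$ with $z\in\C^d$, and $q_i=[1:0:0]$. Then $z\mapsto[1:\frac12z\cdot z:z]$ is a chart around $q_i$. Let $O_i$ be the image of $\{|z|<r\}$. On $\overline O_i$ we have $|x|^2>\frac12|w|^2$ and $|w_0|\leq r|w|$, while $|w_0|^2=\frac12|w|^2$ on $K$. So the sets $\overline O_i$ are disjoint from one another and from $K$. On $O_i$ the Fubini--Study metric is at least an absolute constant times $|dz|^2$.

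Choose $J^q\in\mathcal J$ depending smoothly on $q\in Q$, equal to $J_i$ on $O_i$ and to $J_0$ near $K$. Let $J$ be the $\Omega$-tame structure on $X\times Q$ given by $J^q\oplus J_Q$ at $(x,q)$. The projection to $Q$ is holomorphic. On $U_i\times O_i$, the structure $J$ is the one defined by the connection on $F_i:=\nu_i\oplus\C^d\to Z_i$, where $\C^d$ has the trivial connection.

Blow up the origin in every fiber of every $F_i$. This gives $\sigma:\tX\to X\times Q$, with exceptional divisors $D_i=\mathbb P(F_i)$ over the disjoint centers $Z_i\times\{q_i\}$. The connections induce an almost complex structure $\tJ$ on $\tX$ for which $\sigma$ is holomorphic.

\textbf{Step 3: The symplectic form.}
Let $f$ be the fiber coordinate on $F_i$, and let $\alpha=\operatorname{Im}\langle\nabla f,f\rangle/|f|^2$ be the angular form. Fix a function $\chi\geq0$ equal to $1$ on $[0,r/2]$ and to $0$ on $[3r/4,\infty)$. Put
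\[
\theta_i:=\tfrac1{2\pi}\,d\big(\chi(|f|)\,\alpha\big).
\]
The form $d\alpha$ is pulled back from $\mathbb P(F_i)$. It is the sum of a vertical Fubini--Study form and a horizontal term bounded by the curvature of $\nu_i$. So $\theta_i$ extends to a smooth closed form on $\tX$, supported over $U_i\times O_i$, and it is positive on the fibers of $D_i\to Z_i$. By Stokes' theorem, $\theta_i(\beta)=-\beta\cdot D_i$ for disks with boundary outside its support.

The horizontal term and $d\chi\wedge\alpha$ are bounded, independently of $d$, in the metric that the connection defines on $F_i$. By Step 2, that metric is bounded by a multiple of $\Omega(\cdot,J\cdot)$ which is also independent of $d$. Hence there is $\Gamma_1>0$, independent of $d$, with
\begin{equation}\label{eq:theta}
\theta_i(\xi,\tJ\xi)\geq-\Gamma_1\,\sigma^*\Omega(\xi,\tJ\xi)\qquad\text{for all }\xi\in T\tX.
\end{equation}
Define
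\[
\epsilon:=\min\Big(\frac a2,\frac1{4\Gamma_1}\Big),\qquad\lambda:=a-\epsilon,\qquad\tw:=\sigma^*\Omega+\epsilon\sum_i\theta_i.
\]
The $\theta_i$ have disjoint supports. So by \eqref{eq:theta}, both $\tw$ and $\tw-\epsilon\theta_i$ are at least $\frac34\sigma^*\Omega$ on complex lines. The form $\tw$ is also positive on the complex lines in $\ker d\sigma$. Therefore $\tw$ is symplectic and tames $\tJ$. For effective $\beta$, these inequalities give $\beta\cdot D_i\leq\Gamma_1\Omega(\sigma_*\beta)$ and $\tw(\beta)+\epsilon\,\beta\cdot D_i\geq0$, and
\begin{equation}\label{eq:bounds}
\Omega(\sigma_*\beta)\leq\tfrac43\,\tw(\beta),\qquad|\beta\cdot D_i|\leq\tw(\beta)/\epsilon.
\end{equation}

Near $X\times K$ the map $\sigma$ is a symplectomorphism. We put $\tL:=L\times K$. It has the product relative spin structure, with background class pulled back from $X$.

\begin{proof}[Proof of Theorem \ref{thm:blowup}, items (1) and (2)]
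Let $\psi:Q\to[0,1]$ be supported near $K$ and equal to $1$ on a smaller neighborhood $O$ of $K$. Let $G$ be a small function supported in $O$, whose time-one flow $\phi_G$ moves $K$ to the graph of the differential of a Morse function with two critical points. Put $\widetilde H_t(x,q):=\psi(q)H_t(x)+G(q)$. On $X\times O$ the flow of $\widetilde H$ is the product flow. It takes $\tL$ to $\phi(L)\times\phi_G(K)$, which proves (1).

Let $j$ be the degree of the projection of $\beta$ to $(Q,K)$. The center $Z_i\times\{q_i\}$ has complex codimension $d+k_i$, so $\det d\sigma$ vanishes to order $d+k_i-1$ along $D_i$. Hence
\begin{equation}\label{eq:maslov}
\mu(\beta)=\mu(\gamma)+2dj-2\sum_i(d+k_i-1)\,\beta\cdot D_i.
\end{equation}
This gives the congruence in (2). The projection to $X$ of a $\tJ$-curve is holomorphic for a domain-dependent structure in $\mathcal J$. So \eqref{eq:cone} and \eqref{eq:bounds} give the bound in (2), with $\Gamma=\frac43\Gamma_0+\frac2\epsilon\sum_i|k_i-1|$.
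\end{proof}

\subsection{Disks of Least Area}

\begin{proof}[Proof of Theorem \ref{thm:blowup}, item (3)]
Consider a nonconstant stable disk of area at most $\lambda$. By \eqref{eq:bounds}, its projection to $X\times Q$ has area less than $2a$. By \eqref{eq:cone}, its projection to $X$ is a constant $x\in L$, and its projection $v$ to $Q$ has degree at most one. The degree is not zero, since $\sigma$ is injective over $L\times K$.

So the curve consists of the proper transform of $(x,v)$, possibly with extra spheres of positive area in fibers of $\sigma$. By Lemma \ref{lem:quadric}(1), the proper transform meets $\bigcup_iD_i$ at most once, and transversely. Its area is therefore $a$ or $a-\epsilon=\lambda$. We conclude that the curve has area exactly $\lambda$, that it has no extra spheres, and that for some $i$ the point $x$ lies in $Z_i\cap L$ and $v$ passes through $q_i$. Its class $\beta_i$ is the class of a line in $Q$ minus the class of a line in a fiber of $D_i$.
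\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}, item (4)]
Let $\mathcal M$ be the space of stable disks of class $\beta_i$ with one boundary marked point, the marked point lying in $L\times K^\circ$. By the previous proof and Lemma \ref{lem:quadric}(2), evaluation is a bijection
\begin{equation}\label{eq:ev}
\mathcal M\longrightarrow(Z_i\cap L)\times K^\circ,
\end{equation}
and every element of $\mathcal M$ is an embedded disk $\tilde u$ lifting some $u=(x,v)$.

We check regularity. Since $u$ is constant in $X$, its linearized operator splits as $\D_u=\D'\oplus\D_v$. Here $\D'$ is a Cauchy--Riemann operator of index $n$ on maps from the disk to $(T_xX,T_xL)$, for a domain-dependent tame complex structure. An element of its kernel has zero area by Stokes' theorem, so it is constant. Thus $\D_u$ is onto, and $\ker\D_u=T_xL\oplus\ker\D_v$ has dimension $n+3d$.

Along $\tilde u$, the map $d\sigma$ is an isomorphism except at the center of the disk. There its cokernel is the complex vector space
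\[
\mathcal N:=(\nu_i)_x\oplus\big(T_{q_i}Q/\C v'(0)\big),\qquad\dim_\C\mathcal N=d+k_i-1.
\]
As $\sigma$ is holomorphic, $d\sigma$ embeds $\ker\D_{\tilde u}$ in the kernel of the evaluation map $\ker\D_u\to\mathcal N$. This evaluation map is onto, by Lemma \ref{lem:quadric}(2) and the transversality of $Z_i$ and $L$. So $\dim\ker\D_{\tilde u}\leq n+3d-2(d+k_i-1)$. By \eqref{eq:maslov}, the right side is the index of $\D_{\tilde u}$. Hence $\D_{\tilde u}$ is onto, and the sequence
\begin{equation}\label{eq:exact}
0\to\ker\D_{\tilde u}\to\ker\D_u\to\mathcal N\to0
\end{equation}
is exact. By Lemma \ref{lem:quadric}(2) again, evaluation at the marked point maps $\ker\D_{\tilde u}$ onto $T_x(Z_i\cap L)\oplus T_yK$. Its kernel is two-dimensional and comes from the automorphisms of the marked disk. So \eqref{eq:ev} is a diffeomorphism.

Next we compare orientations. An index space is oriented by pinching off a sphere, on which the operator is taken complex linear, and using the trivialization of the boundary condition given by the relative spin structure \cite[Section 8.1]{FOOO}. The disks $\tilde u$ and $u$ have the same boundary data and the same background class. Pinch so that the center of the disk lies on the sphere. Then the two problems differ only by the complex space $\mathcal N$, so \eqref{eq:exact} respects orientations. Since $u$ is constant in $X$, the space $\ker\D_u$ has the product orientation. It follows that, up to one overall sign, \eqref{eq:ev} identifies the orientation of $\mathcal M$ with the one given by the complex co-orientation of $Z_i\cap L$ in $L$.

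Finally, take a Morse function on $K$ with two critical points, the one of degree zero being some $y_0\in K^\circ$. Take a Morse function on $L$ whose cells $W$ are transverse to all $Z_i\cap L$. By \eqref{eq:maslov}, $\m_{0,\beta_i}(1)$ has degree $2k_i\leq n$. The cells of this dimension in $\tL$ are the products $W\times\{y_0\}$. Since $\beta_i$ has least area, a configuration counted by $\m_{0,\beta_i}(1)$ is a single stable disk whose marked point lies on a small perturbation of such a cell. These disks belong to $\mathcal M$, so they are regular and have no automorphisms. Their signed number is $\pm\,W\cdot(Z_i\cap L)$. Thus $\m_{0,\beta_i}(1)$ is, up to sign, the Morse cocycle dual to $(Z_i\cap L)\times K$.
\end{proof}

\section{Bounding Cochains}

\begin{theorem}\label{thm:MC}
Suppose that $L$ has enough symplectic cycles over $R\subseteq\Q$. Then there are $Z_1,\dots,Z_s$ with the following property. For every $E>0$ and every sufficiently large multiple $d$ of $N$, the Maslov indices of $\tL$ are divisible by $N$, and $\tL$ has a bounding pair of order $E$ over $R$, with weights on $D_1,\dots,D_s$.
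\end{theorem}

Choose finitely many closed connected symplectic submanifolds, of codimensions $2k\leq n$ with $2k\equiv2\pmod N$, whose dual classes span the groups $H^{2k}(L;R)$ of Definition \ref{def:enough}. After a small perturbation they are transverse to $L$. List each of them \emph{twice} to get $Z_1,\dots,Z_s$. Let $\lambda$ and $\Gamma$ be as in Theorem \ref{thm:blowup}. Given $E$, let $d>2s$ be a multiple of $N$ with
\begin{equation}\label{eq:d}
d>n+\Delta,\qquad\text{where }\Delta:=2+nE/\lambda+\Gamma E.
\end{equation}
By Theorem \ref{thm:blowup}(2), all Maslov indices of $\tL$ are divisible by $N$.

The Morse complex of $\tL$ over $R$ is a direct sum of two subcomplexes. The first, $C_{\mathrm{low}}$, is the Morse complex of $L$ and lies in degrees $[0,n]$. The second lies in degrees $[d,d+n]$. Put $o_i:=\m_{0,\beta_i}(1)$. By Theorem \ref{thm:blowup}(4), the classes $[o_i]$ span the cohomology of $C_{\mathrm{low}}$ in degrees congruent to $2$ modulo $N$.

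Let $\mathfrak G\subset[0,\infty)$ be the monoid generated by $\lambda$ and the numbers $\tw(\beta)-\lambda$, for $\beta\neq0$ effective. It is discrete by Gromov compactness. Call $(\rho,b)$ \emph{admissible} if:
\begin{enumerate}
\item each $\rho_i$ has constant term $\pm1$ and exponents in $\mathfrak G$;
\item $b$ has exponents in $\lambda+\mathfrak G$, and its coefficients lie in $C_{\mathrm{low}}$ and have degree $1$ modulo $N$.
\end{enumerate}
Each term of $\kappa(\rho,b)$ contains a nonzero class $\beta$ or a factor $b$. So for an admissible pair, $\kappa(\rho,b)$ has exponents in $\lambda+\mathfrak G$. Its degree is $2$ modulo $N$.

\begin{lemma}\label{lem:low}
If $(\rho,b)$ is admissible and $\tau<E$, the coefficient of $T^\tau$ in $\kappa(\rho,b)$ lies in $C_{\mathrm{low}}$.
\end{lemma}

\begin{proof}
This coefficient is a combination of cochains $\m_{k,\beta}(y_1,\dots,y_k)$ with $k<E/\lambda$, $\tw(\beta)<E$ and $|y_j|\leq n$. Such a cochain has degree $2+\sum_j(|y_j|-1)-\mu(\beta)$. By Theorem \ref{thm:blowup}(2), this number is within $\Delta$ of a multiple of $2d$. By \eqref{eq:d}, no number in $[d,d+n]$ has that property.
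\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MC}]
Start with $b=0$ and $\rho_i=\pm1$. By Theorem \ref{thm:blowup}(3), the coefficient of $T^\lambda$ in $\kappa(\rho,0)$ is $\sum_i\rho_io_i$. Each submanifold was listed twice, so we can choose the signs to make this cocycle exact.

Suppose now that $(\rho,b)$ is admissible and that
\[
\kappa(\rho,b)=T^\tau o+\text{higher order terms},\qquad\tau\in\lambda+\mathfrak G,\quad\tau<E.
\]
The $A_\infty$ relations give $\m_1^b(\kappa(\rho,b))=0$, so $o$ is a Morse cocycle. By Lemma \ref{lem:low} it lies in $C_{\mathrm{low}}$. Hence
\[
o=\sum_in_io_i+\m_{1,0}(y)
\]
with $n_i\in R$ and with $y\in C_{\mathrm{low}}$ of degree $1$ modulo $N$. In the first step, where $\tau=\lambda$, we take all $n_i=0$. Put
\[
\rho_i':=\rho_i-n_iT^{\tau-\lambda},\qquad b':=b-T^\tau y.
\]
This pair is again admissible.

The change of $\rho$ affects only the terms of $\kappa$ with $\beta\neq0$, and it changes their weights by multiples of $T^{\tau-\lambda}$. All these terms have valuation greater than $\lambda$, except for the terms $T^\lambda\rho_io_i$. So up to terms of order greater than $\tau$, the change of $\rho$ adds $-T^\tau\sum_in_io_i$ to $\kappa$. To the same accuracy, the change of $b$ adds $-T^\tau\m_{1,0}(y)$. Therefore $\kappa(\rho',b')$ has valuation greater than $\tau$. The set $(\lambda+\mathfrak G)\cap[0,E)$ is finite, so after finitely many steps we have $\kappa\equiv0\pmod{T^E}$.
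\end{proof}

\section{Applications}

We deduce Theorems \ref{thm:main} and \ref{thm:field} from the following statement.

\begin{theorem}\label{thm:general}
Suppose that $L$ has enough symplectic cycles over $R\subseteq\Q$.
\begin{enumerate}
\item If $H_*(L;R)\to H_*(X;R)$ is split-injective, then $\#(L\cap\phi(L))\geq M_N(L;R)$.
\item If the prime $p$ is not invertible in $R$, then $\#(L\cap\phi(L))\geq r_p(L)$.
\end{enumerate}
\end{theorem}

\subsection{Algebraic Preliminaries}
We show that a bounding pair of large finite order suffices for both bounds. In this subsection $(X,L)$ is again arbitrary, and $c=2\max|H|$.

\begin{lemma}\label{lem:nilpotent}
A chain map between finite free $\Z/N$-graded complexes over $\Lambda_E$ is a homotopy equivalence if its reduction is one.
\end{lemma}

\begin{proof}
Let $\partial$ be the differential of the mapping cone, and let $\zeta_0$ be a lift of a contraction of the reduced cone. The chain map $w=\partial\zeta_0+\zeta_0\partial$ is the identity plus a matrix of positive valuation. Such a matrix is nilpotent, so $w$ is invertible. Then $\zeta_0w^{-1}$ contracts the cone.
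\end{proof}

\begin{prop}\label{prop:integral}
Let $R\subseteq\Q$, and suppose that $H_*(L;R)\to H_*(X;R)$ is split-injective. If $L$ has a bounding pair over $R$ of order $E>c\,M_N(L;R)$, then $\#(L\cap\phi(L))\geq M_N(L;R)$.
\end{prop}

\begin{proof}
For $i\in\Z/N$ write
\[
\bigoplus_{j\equiv i}H^j(L;R)\cong R^{b_i}\oplus R/m_{i,1}\oplus\dots\oplus R/m_{i,t_i},
\]
where the $m_{i,l}$ are nonzero nonunits and each divides the next. If $t_i>0$, choose a prime $p_i$ of $R$ dividing $m_{i,1}$. Define a $\Z/N$-graded complex $(A,\partial)$ by
\[
A^i:=V_i'\oplus V_i\oplus V_i'',\qquad V_i'=R^{t_i},\quad V_i=R^{b_i},\quad V_i''=R^{t_{i+1}}.
\]
The differential is $\operatorname{diag}(m_{i,l}):V_{i-1}''\to V_i'$, and it is zero on the other summands. This complex has the cohomology of $L$, and its rank is $M:=M_N(L;R)$.

By Poincar\'e duality, $\iota_!$ has a left inverse. Over the principal ideal domain $R$, a finite free complex is a direct sum of free resolutions of its cohomology groups. So the left inverse is induced by a chain map $\pi:\bar C_X\otimes R\to A$, and $\pi\circ\p_{1,0}$ is a homotopy equivalence. By Lemma \ref{lem:nilpotent}, so is $\Phi:=\pi P:C\to A\otimes\Lambda_E$. Let $\Psi$ be a homotopy inverse of $\Phi$. By \eqref{eq:factor},
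\[
\Xi:=\Phi hg\Psi=T^c+\partial\zeta'+\zeta'\partial
\]
for some $\zeta'$ of degree $-1$ on $A\otimes\Lambda_E$.

On $A^i\otimes\Lambda_E$, the map $\partial\zeta'$ takes values in $V_i'\otimes\Lambda_E$ and is divisible by $p_i$. The map $\zeta'\partial$ vanishes on $V_i'\oplus V_i$ and is divisible by $p_{i+1}$. So $\Xi$ is block triangular in each degree. Its diagonal block on $V_i$ is $T^c$. Its diagonal blocks on $V_i'$ and $V_i''$ are congruent to $T^c$ modulo $p_i$ and $p_{i+1}$ respectively. In the determinant of a diagonal block of size $l$, the coefficient of $T^{cl}$ is therefore nonzero. Since $R$ is a domain, $\det\Xi$ has valuation at most $cM<E$, and so $\det\Xi\neq0$. But $\Xi$ factors through a free module of rank $\#(L\cap\phi(L))$. By the Cauchy--Binet formula, this rank is at least $M$.
\end{proof}

\begin{prop}\label{prop:field}
If $L$ has a bounding pair over $\F_p$ of order $E>c\,A_p$, then $\#(L\cap\phi(L))\geq r_p(L)$.
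\end{prop}

\begin{proof}
Put $\mathcal H:=H^*(X;\F_p)$. After composing with a homotopy equivalence, we may regard $P$ as a map $C\to\mathcal H\otimes\Lambda_E$ with $P\delta=0$. Define
\[
\langle x,y\rangle:=\int_XP\big(\m_2^b(x,y)\big).
\]
By the Leibniz rule, this pairing defines a chain map $\Theta$ from $C$ to its dual complex $C^\vee$. Up to signs depending on degrees, the reduced pairing induces $\int_X\iota_!(x\cup y)=\int_Lx\cup y$ on cohomology, and this pairing is perfect. By Lemma \ref{lem:nilpotent}, $\Theta$ has a homotopy inverse $\Theta'$.

Identify $\mathcal H$ with its dual by Poincar\'e duality, and put $I:=\Theta'P^\vee:\mathcal H\otimes\Lambda_E\to C$. Then $\delta I=0$. Since $\iota^*$ is the adjoint of $\iota_!$, the reduction of $I$ induces $\iota^*$, again up to signs depending on degrees. So the reduction of $PI$ has rank $r:=r_p(L)\leq A_p$, and some $r\times r$ minor of $PI$ is a unit. By \eqref{eq:factor} we have $PhgI=T^cPI$. The corresponding minor of $PhgI$ is a unit times $T^{cr}$, which is nonzero in $\Lambda_E$. The Cauchy--Binet formula gives $\#(L\cap\phi(L))\geq r$.
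\end{proof}

\subsection{Proofs of the Intersection Bounds}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $H$ generate $\phi$ and put $\tilde c:=2\max|H|+2$. In case (1) choose $E>2\tilde c\,M_N(L;R)$, and in case (2) choose $E>2\tilde c\,A_p$. These choices do not involve $d$. By Theorem \ref{thm:MC}, there is a multiple $d$ of $N$ such that $\tL\subset\tX$ has a bounding pair of order $E$ over $R$. Let $\widetilde H$ be as in Theorem \ref{thm:blowup}(1). It satisfies $2\max|\widetilde H|\leq\tilde c$, and it produces $2\#(L\cap\phi(L))$ intersection points.

In case (1), the map $H_*(L\times K;R)\to H_*(X\times Q;R)$ is split-injective by \eqref{eq:split} and the K\"unneth formula. It factors through $H_*(\tX;R)$ by way of $\sigma$. So $H_*(\tL;R)\to H_*(\tX;R)$ is split-injective. Since $N$ divides $d$, we have $M_N(\tL;R)=2M_N(L;R)$. Proposition \ref{prop:integral}, applied to $\tL$, gives $2\#(L\cap\phi(L))\geq2M_N(L;R)$.

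In case (2), reduce the bounding pair modulo $p$. The number $r_p(L)$ is the rank of the Poincar\'e pairing of $L$ on the image of $\iota^*$. By \eqref{eq:split}, the image of $H^*(\tX;\F_p)$ in $H^*(\tL;\F_p)$ contains $\operatorname{im}(\iota^*)\otimes H^*(K;\F_p)$. Hence $r_p(\tL)\geq2r_p(L)$. As $\dim H_*(\tL;\F_p)=2A_p$, Proposition \ref{prop:field} applies to $\tL$ and gives $2\#(L\cap\phi(L))\geq2r_p(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\iota_*$ is split-injective, the universal coefficient theorem shows that $\iota^*$ is onto with any coefficients. Items (2) and (3) now follow from Proposition \ref{prop:enough} and Theorem \ref{thm:general}(1). The bound by $\dim H_*(L;\F_p)$ follows because this dimension is at most $M_N(L;R)$ when $p$ is not invertible in $R$.

For (1), note that $M_N$ does not decrease when $N$ is replaced by a multiple. So we may take $N=N_L$ if $N_L$ is finite, and $N>n$ otherwise. Then Proposition \ref{prop:enough}(1) and Theorem \ref{thm:general}(1) apply with $R=\Z$. A graded Lagrangian has $N_L=\infty$. If $n\leq3$, then $N_L\geq2\geq n-1$ because $L$ is oriented.
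\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Under assumption (1), apply Proposition \ref{prop:field} with $N=2$. Under assumption (2), Nakayama's lemma shows that $\iota^*$ is onto over $R=\Z_{(p)}$ in degrees congruent to $2$ modulo $N$. Apply Proposition \ref{prop:enough} and Theorem \ref{thm:general}(2).
\end{proof}

\subsection{Examples}\label{sec:example}

\subsubsection{An obstructed Lagrangian with torsion}
Let $Y$ be an Enriques surface with a K\"ahler form, and let $L$ be the diagonal in $X=Y\times\overline Y$. It is a relatively-spin retract of $X$ with $N_L=\infty$. The group $H_*(Y;\Z)$ has rank $12$ and torsion $(\Z/2)^2$, and $H^1(Y;\Z)=0$. Let $S\subset Y$ be a smooth hyperplane section. Apply Theorem \ref{thm:blowup} with $s=1$, $Z_1=S\times\overline Y$ and an even $d\geq6$.

The Lagrangian $\tL\cong Y\times S^d$ has split-injective homology in $\tX$, as in the proof of Theorem \ref{thm:general}. Its Maslov indices are divisible by $2d$, and $2d\geq\dim\tL-1$. By Theorem \ref{thm:main}(1), every transverse Hamiltonian image of $\tL$ meets $\tL$ in at least $24+2\cdot4=32$ points. The rational bound is $24$.

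The unweighted Fukaya algebra of $(\tL,\tJ)$ has no bounding cochain, so the theorems of \cite{Ra2} do not apply to it. To see this, use a Morse function with a single critical point of degree zero. Then $\m_{1,0}$ is injective in degree one. Let $b$ be an odd cochain of positive valuation, and let $b'$ be its component of Morse degree one. Up to terms of order greater than $\lambda$, the component of $\kappa(1,b)$ of Morse degree two is
\[
T^\lambda o_1+\sum_{k\geq1}\m_{k,0}(b',\dots,b').
\]
If $b'$ has valuation less than $\lambda$, the leading term is nonzero by the injectivity of $\m_{1,0}$. Otherwise the coefficient of $T^\lambda$ represents $\pm\PD[S]\times1$, which is nonzero.

\subsubsection{Strictness of the bound over finite fields}
If $[L]\neq0$ in $H_n(X;\F_p)$, then the image of $\iota^*$ contains the unit and the top class, so $r_p(L)\geq2$ however large $B_p$ is. For example, let $L$ be a Lagrangian torus representing a primitive class in a K3 surface. Then $A_p=4$ and $B_p=2$, so $A_p-2B_p=0$. Assumption (2) of Theorem \ref{thm:field} holds, and $r_p(L)=2$.

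\end{document}
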